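\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}

\newcommand\R{{\mathbb R}}
\newcommand\X{{\mathcal X}}
\newcommand\Y{{\mathcal Y}}
\newcommand\G{{\mathcal G}}
\newcommand\e{\varepsilon}
\newcommand\dd{\,{\rm d}}
\newcommand\one{{\bf 1}}
\newcommand\av[1]{\langle #1\rangle}
\newcommand\aav[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand\qed{\hfill$\Box$\medskip}
\def\Proof{{\smallskip\noindent{\em Proof. }}}

\begin{document}
\title{On the critical mass of the doubly parabolic\\ Keller--Segel system\\ with a slowly diffusing chemoattractant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the critical mass of the parabolic-parabolic Keller--Segel system in the plane, with no chemical at the initial time, is asymptotic to $4\pi\tau/\log\tau$ for large relaxation times $\tau$. Below this threshold all positive solutions are global and converge to a self-similar solution. Above it all of them blow up, in finite or infinite time, and the radial ones do so in finite time. The largest mass of a self-similar solution has the same asymptotics.
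\end{abstract}

\section{Introduction}

We study the parabolic-parabolic Keller--Segel system
\begin{equation*}
\left\{
\begin{aligned}
&u_t=\Delta u-\nabla\cdot(u\nabla v),\\
&\tau v_t=\Delta v+u,\\
&u(0)=u_0,\quad v(0)=v_0,
\end{aligned}
\right.
\qquad x\in\R^2,\ t>0.
\tag{PP}
\end{equation*}
Here $u\ge0$ is the density of a population, $v\ge0$ is the concentration of the chemical that attracts it, and $\tau>0$. The mass $M=\int u\dd x$ is conserved. For the parabolic-elliptic model, $\tau=0$, the mass alone decides whether a solution is global, and the threshold is $8\pi$, see \cite{BDP}.
\medskip

Biler and Brandolese \cite{BB} studied (PP) with $v_0=0$ and pointed out that the corresponding questions were open for $\tau>0$. Which masses allow global solutions? Which allow self-similar ones? How can one prove blow up, when the method of moments is not available? It is now known that solutions are global if $M\le8\pi$ \cite{CC,Mi1,Ho}, but that $8\pi$ is not the threshold when $\tau$ is large. Biler, Corrias and Dolbeault \cite{BCD} showed that the supremum $M^*(\tau)$ of the masses of positive self-similar solutions satisfies
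\begin{equation}\label{bcd}
\frac{4\pi}{e}\,\frac{\tau-1}{\log\tau}\le M^*(\tau)\le 8\pi(\tau+1),\qquad\tau>1,
\end{equation}
and discussed whether this number also governs the Cauchy problem. For general $u_0$ and $v_0=0$, global existence was obtained for $M\le c_\gamma\tau^\gamma$, $\gamma<\frac12$, in \cite{BGK,CEM}, and then for $M\le c\,\tau/(\log\tau)^3$ by Biler, Boritchev and Brandolese \cite{BBB1}. These authors suggested that their condition is optimal up to a logarithmic factor, and proved this for two toy models \cite{BBB2}. Results on self-similar asymptotics can be found in \cite{CEM} and, for small $\tau$, in \cite{CM}.
\medskip

The blow up results of \cite{HV,Sc,Mi2} are of a different kind. They concern radial pairs $(u_0,v_0)$ that are suitably concentrated or have low free energy, and give no obstruction in terms of $M$ alone.
\medskip

In this paper we find the threshold for large $\tau$, with its sharp constant. Let $0<\delta<1$ and $\tau\ge\tau_\delta$. If
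$$M\le(1-\delta)\frac{4\pi\tau}{\log\tau}\qquad\hbox{and}\qquad v_0=0,$$
then every solution is global and converges to a self-similar solution that depends only on $M$ and $\tau$ (Theorem~\ref{thG}). If
$$M\ge(1+\delta)\frac{4\pi\tau}{\log\tau},$$
then every solution blows up, whatever the shapes of $u_0$ and $v_0\ge0$ (Theorem~\ref{thB}). Radial solutions blow up in finite time. Without symmetry, we do not exclude a blow up in infinite time, with $\|u(t)\|_\infty\ge\exp(t^\beta)$ along a sequence of times. These results confirm the optimality suggested in \cite{BBB1} for the planar system itself, and identify the logarithmic factor for positive data. They also close the gap in \eqref{bcd}: $M^*(\tau)\sim4\pi\tau/\log\tau$.
\medskip

To explain the constant, we introduce notation that will be used throughout:
$$\e=1/\tau,\quad \ell=\log\tau,\quad \rho=\e u,\quad \mu=\e M,\quad g=\rho e^{-v},\quad z=1-e^{-v}.$$
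Then (PP) reads
\begin{equation}\label{sys}
\rho_t=\nabla\cdot(e^v\nabla g),\qquad v_t=\e\Delta v+\rho,
\end{equation}
and implies
\begin{equation}\label{zeq}
z_t-\e\Delta z=g+\e e^{-v}|\nabla v|^2.
\end{equation}
Let $\G_t$ be the heat kernel. For small $\mu$ one expects $g\approx\mu\G_t$, and then \eqref{zeq} gives $z(0,t)\approx\mu\ell/4\pi$. Since $z<1$, this requires $\mu\ell\le4\pi$. For self-similar profiles, a bound of this type on the amplitude of $g$ is already in \cite[Section 2]{BCD}. Blow up for the model with $\e=0$ was studied in \cite{RZ,LS}.
\medskip

The main difficulty is to justify this picture for an \emph{arbitrary} global solution, whose mass could be trapped in as many as $M/8\pi$ spikes. In Section~\ref{secD} we show that a global solution which is radial, or does not grow too fast, dissipates at most $(M+o(1))\log t$ units of free energy by time $t$. In Section~\ref{secL} we show that this is too little to sustain many spikes, and we deduce the bound on the mass.
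\medskip

We always assume that
$$0\le u_0\in L^1\cap L^\infty,\qquad M>0,\qquad |x|^2u_0\in L^1,\qquad 0\le v_0\in{\mathcal S}(\R^2).$$
We use the standard local theory, cf.\ \cite{CC,CEM,Mi1}. There is a unique maximal solution on an interval $[0,T^*)$, and $\|u(t)\|_\infty$ is unbounded if $T^*<\infty$. For $t>0$ one has $u>0$ and $v\ge0$. Locally uniformly in $t\in(0,T^*)$, the second moments of $u$ and $v$ are finite, and all their derivatives belong to $L^1\cap L^\infty$. The free energy
$$F(u,v)=\int\Bigl(u\log u-uv+\tfrac12|\nabla v|^2\Bigr)$$
satisfies
\begin{equation}\label{en}
\frac{\rm d}{{\rm d}t}F=-\tau(a+b),\qquad a(t)=\int\rho\,|\nabla\log g|^2,\qquad b(t)=\int v_t^2 .
\end{equation}

\section{Global solutions and their asymptotics}

\begin{theorem}\label{thG}
For each $\delta\in(0,1)$ there exist $\tau_\delta$ and $C_\delta$ with the following property. If $\tau\ge\tau_\delta$, $v_0=0$ and $M\le(1-\delta)4\pi\tau/\log\tau$, then the solution of (PP) is global, and
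$$\|u(t)\|_\infty\le C_\delta M t^{-1},\qquad \|v(t)\|_\infty\le\log(2/\delta).$$
Moreover, there is a positive self-similar solution $(u_M,v_M)$ of mass $M$, depending only on $M$ and $\tau$, such that
$$\lim_{t\to\infty}t^{1-\frac1q}\|u(t)-u_M(t)\|_q=0,\qquad1\le q\le\infty.$$
\end{theorem}

In this range of masses $v$ is not small, and $u$ is not a small perturbation of $e^{t\Delta}u_0$ in the uniform norm. We therefore estimate $g$ and $z$. For functions on $\R^2\times(0,T)$ put
$$[f]_{q,\alpha}=\sup_{0<t<T}t^\alpha\|f(t)\|_{L^{q,\infty}},$$
where $L^{\infty,\infty}=L^\infty$, and
\begin{align*}
\|g\|_\X&=[g]_{\infty,1}+[g]_{\frac43,\frac14}+[\nabla g]_{\frac43,\frac34}+[\nabla g]_{4,\frac54},\\
|v|_\Y&=[\nabla v]_{2,0}+\sqrt\e\,[\nabla v]_{\infty,\frac12}.
\end{align*}
By interpolation, $[g]_{4,\frac34}\le C\|g\|_\X$. For $0<\theta\le\frac12$ define
$$Sf(t)=\int_0^te^{\e(t-s)\Delta}f(s)\dd s,\qquad R_\theta f(t)=\int_{\theta t}^te^{(t-s)\Delta}f(s)\dd s.$$
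We use the H\"older and Young inequalities in Lorentz spaces, see \cite{LR}. The endpoint estimates below are obtained by Meyer's method of splitting the time integral \cite{Me}.

\begin{lemma}\label{lin}
Let $\e\le\frac12$. With constants independent of $\e$ and $T$,
\begin{gather}
|Sg|_\Y\le C\|g\|_\X,\qquad [Sg]_{\infty,0}\le\ell\,[g]_{\infty,1}+C\|g\|_\X,\label{l1}\\
\e[\Delta S\rho]_{\frac43,\frac14}\le C[\nabla\rho]_{\frac43,\frac34},\qquad
\|R_\theta f\|_\X\le C_\theta[f]_{\frac43,\frac54}.\label{l2}
\end{gather}
If $|h|\le\e|\nabla v_1||\nabla v_2|$, then
\begin{equation}\label{l3}
|Sh|_\Y+[Sh]_{\infty,0}\le C|v_1|_\Y|v_2|_\Y.
\end{equation}
\end{lemma}

\Proof
Let $\|g\|_\X=1$. Split the integral $\nabla Sg=S\nabla g$ at $s=r$. The first part is bounded by $Cr^{1/4}$ in $L^{4/3,\infty}$, and the second by $Cr^{-1/4}$ in $L^{4,\infty}$. The choice $r=\lambda^{-2}$ gives $|\{|\nabla Sg(t)|>\lambda\}|\le C\lambda^{-2}$. Next, restarting the integral at $t/2$, we have for every $f$
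\begin{equation}\label{restart}
\sqrt\e\,[\nabla Sf]_{\infty,\frac12}\le C[\nabla Sf]_{2,0}+C[f]_{\infty,1}.
\end{equation}
Finally,
$$\|Sg(t)\|_\infty\le C\int_0^{\e t}(\e t)^{-\frac34}s^{-\frac14}\dd s+[g]_{\infty,1}\int_{\e t}^t\frac{{\rm d}s}s .$$
This proves \eqref{l1}.

The first bound in \eqref{l2} follows from $\|\nabla\G_t\|_1=ct^{-1/2}$. In the second, only the $L^{4,\infty}$-norm of the gradient is not a direct consequence of the Young inequality. Fix $t$, normalize $\sup_{\theta t<s<t}\|f(s)\|_{L^{4/3,\infty}}=1$, and split $\nabla R_\theta f(t)$ at $t-s=r$. One part is bounded by $Cr^{1/2}$ in $L^{4/3,\infty}$, the other by $Cr^{-1/4}$ in $L^\infty$. Taking $\lambda=2Cr^{-1/4}$, we get $|\{|\nabla R_\theta f(t)|>\lambda\}|\le C\lambda^{-4}$.

For \eqref{l3}, note that $\e^{-1/2}[h]_{2,\frac12}+[h]_{\infty,1}\le C|v_1|_\Y|v_2|_\Y$, and that
$$\|\nabla Sh(t)\|_{L^{2,\infty}}+\|Sh(t)\|_\infty\le C[h]_{2,\frac12}\int_0^t(\e(t-s))^{-\frac12}s^{-\frac12}\dd s.$$
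We conclude by \eqref{restart}.
\qed

\noindent{\em Proof of Theorem~\ref{thG}.}
The constants may now depend on $\delta$. Note that $\mu\le4\pi/\ell$ is small. From \eqref{sys} and \eqref{zeq} we have $v=S\rho$ and
\begin{align}
g(t)&=e^{(1-\theta)t\Delta}g(\theta t)+R_\theta f(t),\qquad f=\nabla v\cdot\nabla g-g(\rho+\e\Delta v),\label{gd}\\
z&=Sg+S(\e e^{-v}|\nabla v|^2).\label{zd}
\end{align}
We fix $\theta=\delta/4$. Assume that on $(0,T)$
\begin{equation}\label{boot}
z\le1-\delta/2,\qquad N\equiv\|g\|_\X+|v|_\Y\le\sqrt\mu .
\end{equation}
This is true for small $T$, since $u_0\in L^1\cap L^\infty$ and $v_0=0$. Under \eqref{boot} we have $e^v\le2/\delta$, so $\nabla\rho=e^v(\nabla g+g\nabla v)$ satisfies $[\nabla\rho]_{\frac43,\frac34}\le CN$. By \eqref{l2}, $[f]_{\frac43,\frac54}\le CN^2$. Since $\|g(t)\|_1\le\mu$ and $\nabla v=e^v\nabla z$, Lemma~\ref{lin} gives
$$\|g\|_\X\le C\mu+CN^2,\qquad |v|_\Y\le C\|g\|_\X+CN^2.$$
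Hence $N\le C\mu$. Going back to \eqref{gd} and \eqref{zd}, we find
$$[g]_{\infty,1}\le\frac\mu{4\pi(1-\theta)}+C\mu^2,\qquad
z\le\frac{1-\delta}{1-\theta}+C\mu\le1-\frac{3\delta}4+C\mu .$$
For large $\tau$ both inequalities in \eqref{boot} are strictly improved. By continuity, the solution is global and, with $T=\infty$,
\begin{equation}\label{bounds}
0\le z\le1-\delta/2,\qquad \|g\|_\X+|v|_\Y\le C\mu .
\end{equation}

Now fix $\tau$ and consider the rescaled solutions
\begin{equation}\label{scal}
\rho^\lambda(x,t)=\lambda\rho(\sqrt\lambda\,x,\lambda t),\qquad v^\lambda(x,t)=v(\sqrt\lambda\,x,\lambda t).
\end{equation}
They satisfy \eqref{bounds}, so they are locally equicontinuous for $t>0$, and $\|\rho^\lambda\nabla v^\lambda(t)\|_1\le Ct^{-1/2}$. Testing the equation with a cut-off function, we get
$$\int_{|x|>2R}\rho^\lambda(t)\le\int_{|x|>R}\rho^\lambda(0)+C\bigl(tR^{-2}+t^{\frac12}R^{-1}\bigr).$$
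Thus every sequence $\lambda\to\infty$ has a subsequence along which $\rho^\lambda(t)$ converges in $L^1\cap L^\infty$ for all $t>0$. The limit is a classical solution for $t>0$. It satisfies \eqref{gd}, \eqref{zd}, \eqref{bounds} and
\begin{equation}\label{dirac}
\rho(t)=\mu\G_t-\int_0^t\nabla\cdot e^{(t-s)\Delta}(\rho\nabla v)(s)\dd s,\qquad v=S\rho .
\end{equation}
We claim that only one solution has these properties. Since they are invariant under \eqref{scal}, that solution is then self-similar, and the convergence of $\rho^\lambda(1)$ is the last assertion of the theorem.

Denote by a tilde the difference of the quantities attached to two such solutions. Put $N_1=\|\tilde g\|_\X$ and $N_2=|\tilde v|_\Y+\mu[\tilde v]_{\infty,0}$. From $v=-\log(1-z)$, \eqref{zd}, \eqref{l1} and \eqref{l3},
$$N_2\le C|\tilde z|_\Y+C\mu[\tilde z]_{\infty,0}\le C(1+\mu\ell)N_1+C\mu N_2 .$$
As $\mu\ell\le4\pi$, we get $N_2\le CN_1$. From $\rho=ge^v$ we deduce
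$$[\tilde\rho]_{\infty,1}+[\tilde\rho]_{\frac43,\frac14}+[\nabla\tilde\rho]_{\frac43,\frac34}\le CN_1,
\qquad\hbox{hence}\qquad[\tilde f]_{\frac43,\frac54}\le C\mu N_1.$$
The difference of the two products $\rho\nabla v$ is at most $C\mu N_1$ in the norm $[\,\cdot\,]_{\frac43,\frac34}$. So \eqref{dirac} yields the better bound
$$[\tilde\rho]_{\frac43,\frac14}+[\tilde v]_{\frac43,-\frac34}\le C\mu N_1.$$
Since $|\tilde g|\le|\tilde\rho|+C\mu t^{-1}|\tilde v|$, also $[\tilde g]_{\frac43,\frac14}\le C\mu N_1$. Now \eqref{gd} gives $N_1\le C\mu N_1$, and therefore $N_1=N_2=0$.
\qed

\section{The dissipation of the free energy}\label{secD}

\subsection{Two elliptic inequalities}

In this subsection $u>0$ and $v\ge0$ are functions of $x$ only. We assume that they and all their derivatives are in $L^1\cap L^\infty$, and that $\int u=M$ and $I=\int|x|^2u<\infty$. We set
$$p=\log u-v,\qquad f=\Delta v+u,\qquad H=u+\tfrac12|\nabla v|^2,\qquad\psi=e^{-v/2},$$
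and assume that $D=\int u|\nabla p|^2+\int f^2$ is finite. We use the trace-free tensor
$$E=\nabla^2v-\tfrac12\nabla v\otimes\nabla v-\tfrac12(f-H)\,{\rm Id}.$$
It comes from Obata's method \cite{Ob} for classifying exact solutions of conformally invariant equations; see \cite{CEL} for Liouville equations. Here we need it when $D\ne0$. Direct differentiation gives
\begin{align}
\nabla\cdot E&=\tfrac12(\nabla f-f\nabla v-u\nabla p),\label{divE}\\
\nabla H&=u\nabla p+E\nabla v+\tfrac12(f+H)\nabla v,\label{gradH}\\
\nabla^2\psi&=-\tfrac12\psi E+\tfrac14\psi(H-f)\,{\rm Id}.\label{hess}
\end{align}

\begin{lemma}\label{obata}
With an absolute constant $C$, in particular independent of $M$,
$$\|\psi H\|_2^2+\|\nabla^2\psi\|_2^2\le CD.$$
\end{lemma}

\Proof
Multiply \eqref{divE} by $\psi\nabla v=-2\nabla\psi$, integrate by parts and use \eqref{hess}. Since $\psi\le1$ and $u|\nabla v|^2\le H^2$, we get
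$$2\int\psi|E|^2=\int\psi\bigl(f^2+f(|\nabla v|^2-H)+u\nabla p\cdot\nabla v\bigr)\le D+2D^{\frac12}\|\psi H\|_2 .$$
The equality $\|\nabla^2\psi\|_2=\|\Delta\psi\|_2$ and \eqref{hess} show that $\|\Delta\psi\|_2^2=\frac12\|\psi E\|_2^2\le\frac12\int\psi|E|^2$. As $\psi H=\psi f+2\Delta\psi$, the lemma follows.
\qed

\begin{lemma}\label{ed}
Assume that $\|v\|_2+\|\nabla v\|_1+\|\nabla v\|_{L^{2,\infty}}\le C_0$. Then, with $C=C(M,C_0)$,
$$-F(u,v)\le C\Bigl(1+D^{\frac12}+\log(2+I)+\log(2+\|\nabla v\|_2)\Bigr).$$
If $u$ and $v$ are radial, the last term can be omitted.
\end{lemma}

\Proof
Put $K=1+H$, $\sigma=u/K\in(0,1)$ and $\kappa=|\nabla v|^2/K$. We have $\kappa\le2\min\{1,|\nabla v|\}$ and $(\log K)^2\le C(u+|\nabla v|)$. So $\kappa$ is bounded in $L^1\cap L^\infty$, and $\log K$ is bounded in $L^2$. By \eqref{gradH},
$$\nabla v\cdot\nabla\log K=\tfrac12|\nabla v|^2+\mathcal R,$$
where
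$$\mathcal R=K^{-1}\bigl(u\nabla p\cdot\nabla v+E\nabla v\cdot\nabla v+\tfrac12(f-1)|\nabla v|^2\bigr).$$
Hence $\|\mathcal R\|_1\le C(1+D^{1/2})+\int\kappa|E|$. Testing $-\Delta v=u-f$ with $v$ and with $\log K$, we obtain
\begin{equation}\label{id1}
F=\int u\log\sigma+\int f(\log K-v)+\int\mathcal R .
\end{equation}
Next we test it with $h(\sigma)=\sigma\log\sigma/(1-\sigma)$. This function satisfies
$$(1-\sigma)h'-h=1+\log\sigma,\qquad|h|+\sigma|h'|\le C\sigma(1+|\log\sigma|)\le C\sqrt\sigma.$$
We have $\nabla v\cdot\nabla\log\sigma=\nabla v\cdot\nabla p+\frac12|\nabla v|^2-\mathcal R$ and $\frac12\sigma|\nabla v|^2=u(1-\sigma)-\sigma$, so the result is
\begin{equation}\label{id2}
-\int u\log\sigma=M+\int fh(\sigma)+\int\sigma h'(\sigma)\bigl(\nabla v\cdot\nabla p-1-\mathcal R\bigr).
\end{equation}
Here $\sigma\le u$ and $\sigma|\nabla v|^2=u\kappa$. Also $\sigma|\log\sigma|\le3u\log(1+|x|)+(1+|x|)^{-3}$, so $\int\sigma|\log\sigma|\le C\log(2+I)$ by the Jensen inequality. Thus \eqref{id1} and \eqref{id2} give
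$$-F\le C\Bigl(1+D^{\frac12}+\log(2+I)+\int\kappa|E|\Bigr).$$

Write $E=E_0+E_1$, where $E_0$ is the trace-free part of $\nabla^2\Delta^{-1}f$. Then $\|E_0\|_2\le CD^{1/2}$, and
\begin{equation}\label{kE}
\int\kappa|E|\le C(1+D^{\frac12})+2\int_1^\infty|\{|E_1|>\lambda\}|\dd\lambda .
\end{equation}
The tensor $-E_1$ is the trace-free part of $\nabla^2\Delta^{-1}u+\frac12\nabla v\otimes\nabla v$. The weak $(1,1)$ Calder\'on--Zygmund inequality gives $|\{|E_1|>\lambda\}|\le C/\lambda$. On the other hand,
$$\nabla\cdot E_1=-\tfrac12(f\nabla v+u\nabla p).$$
On symmetric trace-free tensors in the plane the divergence is the Cauchy--Riemann operator, whose fundamental solution is in $L^{2,\infty}$. Hence
$$|\{|E_1|>\lambda\}|\le CD(1+\|\nabla v\|_2^2)\lambda^{-2}.$$
Inserting the smaller of the two bounds into \eqref{kE} proves the first assertion.

In the radial case $E_1=w(r)(2x\otimes x/r^2-{\rm Id})$, where $r=|x|$, and $\nabla\cdot E_1=r^{-3}(r^2w)'x$. Moreover $r|\nabla v|\le C(1+r\|f\|_2)$. Therefore
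$$|w(r)|\le Cr^{-2}\int_{|x|<r}|x|\bigl(|f||\nabla v|+u|\nabla p|\bigr)\dd x\le C(D^{\frac12}r^{-1}+D).$$
So $|\{|E_1|>\lambda\}|\le CD\lambda^{-2}$ for $\lambda\ge C'D$, and we conclude in the same way.
\qed

\subsection{The dissipation along global solutions}

From now on we move the origin of time slightly forward, so that the solution is smooth, and $a+b$ is integrable, up to $t=0$. We call a solution \emph{tame} if it is global and
\begin{equation}\label{tame}
\limsup_{t\to\infty}\frac1{\log t}\int_0^t(a+b)\le\mu .
\end{equation}
For comparison, the Gaussian $\mu\G_t$ dissipates its entropy at the rate $\mu/t$. The next proof uses Winkler's idea \cite{Wi} of turning a sublinear bound of $-F$ by the dissipation into a superlinear differential inequality. For radial solutions in critical dimensions, see also \cite{Mi2,MLL}.

\begin{proposition}\label{ptame}
A global solution is tame if it is radial. It is also tame if, for each $\beta>0$, one has $\|u(t)\|_\infty\le\exp(t^\beta)$ for all large $t$.
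\end{proposition}

\Proof
In this proof the constants may depend on $\tau$ and on the solution. Since $v=e^{\e t\Delta}v(0)+S\rho$ and $\|\rho\|_1=\mu$, we have for $t\ge1$
$$\|v(t)\|_2+\|\nabla v(t)\|_1\le C\sqrt t,\qquad\|\nabla v(t)\|_{L^{2,\infty}}\le C.$$
For the last bound, split $\nabla S\rho$ at $t-s=r^2$. The two parts are $O(r)$ in $L^1$ and $O(1/r)$ in $L^\infty$.

So Lemma~\ref{ed} applies to $\hat u=tu(\sqrt t\,\cdot,t)$ and $\hat v=v(\sqrt t\,\cdot,t)$, with $C_0$ independent of $t$. Let $Y=\int_0^t(a+b)$ and $s=\log t$. For this pair,
$$F(\hat u,\hat v)=F|_{t=0}-\tau Y+Ms,\qquad D\le C\frac{{\rm d}Y}{{\rm d}s}.$$
By \eqref{sys},
\begin{equation}\label{mom}
\frac{\rm d}{{\rm d}t}\Bigl(\int|x|^2\rho\Bigr)^{\frac12}\le a^{\frac12},
\end{equation}
so that $I\le C(1+Y)$. Finally, the bounds in $L^1$ and $L^{2,\infty}$ imply
$$\|\nabla\hat v\|_2^2\le C\log(2+\|\nabla\hat v\|_\infty)\le C\log\Bigl(2+t+\sup_{t'\le t}\|u(t')\|_\infty\Bigr).$$
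Under either assumption we arrive at
$$Y-\mu s\le C\Bigl(\frac{{\rm d}Y}{{\rm d}s}\Bigr)^{\frac12}+C\log(2+Y)+o(s).$$
Fix $\eta>0$. For large $s$, the inequality $Y\ge(\mu+\eta)s$ implies ${\rm d}Y/{\rm d}s\ge cY^2>\mu+\eta$. If $Y>(\mu+\eta)s$ held at one large $s$, it would therefore persist, and $Y$ would become infinite in finite time. This is impossible for a global solution.
\qed

\section{Study of the $\tau\nearrow\infty$ limit}\label{secL}

The goal of this section is the following bound.

\begin{theorem}\label{thT}
For each $\delta>0$ there is $\tau_\delta$ such that, if $\tau\ge\tau_\delta$, every tame solution satisfies $\mu\ell<4\pi(1+\delta)$.
\end{theorem}

All constants in this section are independent of $\tau$ and of the solution.

\subsection{Averages in logarithmic time}

Fix a free ultrafilter on the positive integers $j$. With the limit taken along it, put
$$\av h=\lim_j\frac1j\int_1^\infty h(t)\,t^{-1-1/j}\dd t,$$
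whenever the same expressions for $|h|$ are bounded. This is a positive linear functional with $\av1=1$, so the Cauchy--Schwarz and Chebyshev inequalities hold for it. Integration by parts and the Fubini theorem give
\begin{equation}\label{rules}
\av{th'}=0,\quad\av{h(\theta\,\cdot)}=\av h,\quad
\Bigl\langle\int_{\theta_0}^{\theta_1}h(\theta\,\cdot)\,\theta^{\beta-1}\dd\theta\Bigr\rangle=\av h\int_{\theta_0}^{\theta_1}\theta^{\beta-1}\dd\theta.
\end{equation}
The first rule requires that $h$ and $th'$ have averages. In the last one, $\theta_0=0$ is allowed if $\beta>0$ and $t^{\beta-1}h$ is integrable near $0$.

Consider a tame solution. We regard
$$U=t\rho,\quad G=tg,\quad Q=tv_t,\quad V=v,\quad Z=z,\quad\Gamma=\int_0^tg(x,t')\dd t'$$
as functions of $y=x/\sqrt t$ and $t$, and write $\aav h=\av{\int h\dd y}$. Then $\aav U=\aav V=\mu$ and $Q=\e\Delta V+U$. From \eqref{tame}, \eqref{mom} and \eqref{rules},
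\begin{equation}\label{budget}
\bar a+\bar b\le\mu,\qquad\aav{|y|^2U}\le4\mu,\qquad\hbox{where}\quad\bar a=\av{ta},\quad\bar b=\av{tb}=\aav{Q^2}.
\end{equation}
The identity $\frac{\rm d}{{\rm d}t}\int|x|^2v=4\e\int v+\int|x|^2\rho$ gives $\aav{|y|^2V}\le C\mu$. For every test function $\chi=\chi(y)$,
\begin{equation}\label{weak}
|\aav{U\chi}|\le\bar b^{\frac12}\|\chi\|_2+\e\mu\|\Delta\chi\|_\infty.
\end{equation}
Take $\chi\ge0$ equal to $1$ for $|y|\le3$. Then $\mu/2\le C\sqrt\mu+C\e\mu$. Hence, for large $\tau$,
\begin{equation}\label{mub}
\mu\le C.
\end{equation}

\subsection{The chemical concentration}

We show that, outside a set of small area, $z$ is not much larger than $\Gamma$, its value for $\e=0$. The obstacle is the last term of \eqref{zeq}, which is not small in a spike of $v$. We will treat it as a potential, bounded in $L^2$ by Lemma~\ref{obata}. The first tool is a local estimate with Aronson's Gaussian weight \cite{Ar}.

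\begin{lemma}\label{step}
Let $B'\subset B''$ be concentric discs of radii $r'<r''$, let $t'<t''$, and assume $\Lambda\equiv(r''-r')^2/(\e(t''-t'))\ge1$. Let $0\le\zeta\le2$ be a Lipschitz function such that
$$\zeta_t-\e\Delta\zeta\le\bigl(q(x,t)+\gamma(t)\bigr)\zeta+f\qquad\hbox{in }B''\times(t',t''),$$
with $q,\gamma,f\ge0$. Then, with all integrals taken over this cylinder or its time interval,
$$\|\zeta(t'')\|_{L^2(B')}\le e^{C\tau\iint q^2+\int\gamma}\Bigl(\|\zeta(t')\|_{L^2(B'')}+\int\|f\|_{L^2(B'')}+Cr''e^{-\Lambda/64}\Bigr).$$
\end{lemma}

\Proof
Let $h=r''-r'$. Take a cut-off $\chi$ supported in $\overline{B''}$, equal to $1$ where ${\rm dist}(x,B')\le h/2$, with $|\nabla\chi|\le2/h$. Put
$$\omega=\chi e^{-\Psi},\qquad\Psi=\frac{{\rm dist}(x,B')^2}{8\e(2t''-t'-t)}.$$
Since $\Psi_t=2\e|\nabla\Psi|^2$, we have $\omega\omega_t+\e|\nabla\omega|^2\le8\e h^{-2}e^{-\Lambda/32}$. Testing the inequality with $\omega^2\zeta$ gives
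\begin{multline*}
\frac12\frac{\rm d}{{\rm d}t}\|\omega\zeta\|_2^2+\e\|\nabla(\omega\zeta)\|_2^2\\
\le\int(q+\gamma)(\omega\zeta)^2+\|f\|_{L^2(B'')}\|\omega\zeta\|_2+C\e\Bigl(\frac{r''}h\Bigr)^2e^{-\Lambda/32}.
\end{multline*}
By the Ladyzhenskaya inequality $\|w\|_4^2\le C\|w\|_2\|\nabla w\|_2$,
$$\int q(\omega\zeta)^2\le\e\|\nabla(\omega\zeta)\|_2^2+C\tau\|q\|_{L^2(B'')}^2\|\omega\zeta\|_2^2.$$
It remains to apply the Gronwall lemma.
\qed

\begin{proposition}\label{area}
For each $\eta\in(0,\frac1{10})$ there is $\tau_\eta$ such that, if $\tau\ge\tau_\eta$, every tame solution satisfies
$$\bigl\langle\,|\{y:\ Z>\Gamma+3\eta\}|\,\bigr\rangle\le\eta\,\bar b+\ell^{-3}.$$
\end{proposition}

\Proof
We work with the rescaled solution \eqref{scal}, omitting the superscript $\lambda$. We estimate the area of $\Omega=\{x:z(x,1)>\Gamma(x,1)+3\eta\}$, and average over $\lambda$. Constants $C$ may depend on $\eta$. Constants $C_n$ may also depend on a large integer $n$, to be fixed before $\tau$. Put
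$$q=\e\psi|\nabla v|^2,\qquad d=b+\e a.$$
Since $D=\tau^2d$, Lemma~\ref{obata} gives
\begin{equation}\label{qd}
\|q\|_2^2+\e^2\|\nabla^2\psi\|_2^2\le Cd .
\end{equation}

\smallskip\noindent{\em Step 1. Times and radii.}
Let $t_k=e^{-k/n}$ for $0\le k\le J=\lceil14n\log\ell\rceil$, so that $t_J\le\ell^{-14}$. Let $m=n^2$, which is less than $J$ for large $\tau$, and
$$r_0=\sqrt\e\,\log\ell,\qquad r_k=2^kr_0\ \ (k\le m),\qquad r_k=r_{k-1}+\frac{r_m}n\,t_k^{\frac14}\ \ (k>m).$$
Then $r_J\le5r_m\le C_nr_0$. The numbers $\Lambda_k=(r_k-r_{k-1})^2/(\e(t_{k-1}-t_k))$ satisfy
$$\e\Lambda_k\ge\frac{nr_k^2}{8t_k}\quad(k\le m),\qquad\e\Lambda_k\ge\frac{r_m^2}{2n\,t_k^{1/2}}\quad(k>m).$$
Summing geometric series and using $t_m=e^{-n}$, we obtain
\begin{equation}\label{sums}
\sum_{k\ge i}\frac{r_i^2}{\e\Lambda_k}\le\frac Cn\,t_i+Cn^2e^{-\frac n4}t_i^{\frac14}\le\frac Cn\,t_i^{\frac14},
\qquad\Lambda_k\ge c\,e^{\frac k{2n}}(\log\ell)^2 .
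\end{equation}

\smallskip\noindent{\em Step 2. Good centres.}
For $x_0\in\R^2$ put $B_k=B(x_0,r_k)$ and
$$N_k=\tau\sum_{i=1}^k\int_{t_i}^{t_{i-1}}\!\!\int_{B_i}q^2 .$$
Let $C_1=C_1(\eta)$ be the constant in \eqref{iter} below. We call $x_0$ \emph{good} if
\begin{itemize}
\item[(a)] $C_1N_k\le\Lambda_k/128$ for $1\le k\le J$;
\item[(b)] $C_1N_J\le\ell/8$;
\item[(c)] $\int_{t_J}^1\int_{B_J}|\nabla g|\le\e^{3/4}$;
\item[(d)] $z(\cdot,t_J)\le\eta$ on $B_J$.
\end{itemize}
We claim that, for large $\tau$ and every good $x_0$,
\begin{equation}\label{claim}
\|(z-\Gamma-2\eta)_+(1)\|_{L^2(B_0)}\le\ell^{-5}r_0 .
\end{equation}
Let $\bar g(t)$ be the mean of $g(t)$ over $B_J$. By (c) and the Sobolev--Poincar\'e inequality,
\begin{equation}\label{seed}
\int_{t_J}^1\|g-\bar g\|_{L^2(B_J)}\dd t\le C\e^{\frac34}.
\end{equation}
If $\int_{t_J}^1\bar g>1-2\eta$, then \eqref{claim} follows from \eqref{seed} and $z\le1$. Otherwise define $\bar v(t)$ by
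$$1-e^{-\bar v(t)}=\eta+\int_{t_J}^t\bar g.$$
Then $\bar v'=\bar ge^{\bar v}$ and $\bar v\le\log(1/\eta)$. Let $\Phi(\sigma)=\sigma_+$ for $\sigma\le1$, with $\Phi$ smooth on $(0,\infty)$, $0\le\Phi'\le1$, and $\Phi$ constant on $[2,\infty)$. By (d), the function $\zeta=\Phi(v-\bar v)$ vanishes on $B_J$ at time $t_J$. The corner of $\Phi$ at $0$ is convex, so
\begin{align*}
\zeta_t-\e\Delta\zeta&\le\Phi'(v-\bar v)(ge^v-\bar ge^{\bar v})+C\e|\nabla v|^2\one_{\{1<v-\bar v<2\}}\\
&\le C(q+\bar g)\zeta+C|g-\bar g|.
\end{align*}
Here we used that $v\le2+\log(1/\eta)$ wherever the first right hand side is nonzero. Apply Lemma~\ref{step} on $[t_k,t_{k-1}]$ with the discs $B_{k-1}\subset B_k$, for $k=J,\dots,1$. As $\int\bar g\le1$, we obtain
\begin{equation}\label{iter}
\|\zeta(1)\|_{L^2(B_0)}\le C\sum_{k=1}^Jr_ke^{C_1N_k-\Lambda_k/64}+Ce^{C_1N_J}\e^{\frac34}.
\end{equation}
By (a), (b) and \eqref{sums}, this is at most $C_nr_0e^{-c(\log\ell)^2}+C\e^{5/8}$. At $t=1$ we have $z-\eta-\int_{t_J}^1\bar g=e^{-\bar v}-e^{-v}\le\zeta$. Together with \eqref{seed}, this proves \eqref{claim}.

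It follows that $|\Omega\cap B_0|\le C\ell^{-10}|B_0|$ for good $x_0$. We integrate over $|x_0|\le\ell^2+1$, and use $v\ge3\eta$ on the part of $\Omega$ where $|x|>\ell^2$. The result is
\begin{equation}\label{Om}
|\Omega|\le|\{x_0\hbox{ not good}\}|+C\ell^{-6}+C\ell^{-4}\int|x|^2v(1).
\end{equation}

\smallskip\noindent{\em Step 3. The remaining centres.}
By the Chebyshev inequality, the Fubini theorem, \eqref{qd} and \eqref{sums}, condition (a) fails on a set of area at most
$$C\sum_{i=1}^J\sum_{k\ge i}\frac{r_i^2}{\e\Lambda_k}\int_{t_i}^{t_{i-1}}d(t)\dd t\le\frac Cn\int_0^1t^{\frac14}d(t)\dd t .$$
By \eqref{rules}, the average of this over $\lambda$ is at most $Cn^{-1}(\bar b+\e\bar a)$.

In the same way, (b) fails on an area at most $C\ell^{-1}\tau r_J^2\int_{t_J}^1d(t)\dd t$. Its average is at most $C_n\ell^{-1}(\log\ell)^3(\bar b+\e\bar a)$. Since $\|\nabla g\|_1\le(\mu a)^{1/2}$, the average area on which (c) fails is at most $Cr_J^2\e^{-3/4}\le C_n\e^{1/4}(\log\ell)^2$.

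If (d) fails, then $w=1-\psi(t_J)$ exceeds $\eta/2$ somewhere in $B_J$. The Agmon inequality gives
$$\eta^2\le C\|w\|_{L^2(B_J)}\|\nabla^2w\|_{L^2(B_J)}+Cr_J^{-2}\|w\|_{L^2(B_J)}^2 .$$
We integrate this over $|x_0|>2\ell^{-2}$, noting that
$$\int_{|x|>\ell^{-2}}w^2\le A\equiv\ell^4\int|x|^2v(t_J).$$
By \eqref{qd}, (d) fails on an area at most $C\ell^{-4}+C\tau r_J^2(A\,d(t_J))^{1/2}+CA$. We have $\av A\le C\ell^4t_J^2$ and $\av{d(t_J)}\le C/t_J$. So the average of this area is at most $C_n\ell^{-4}$.

We insert the four bounds into \eqref{Om}, and choose first $n$ and then $\tau$ large.
\qed

\subsection{Masses of smaller order than $\tau$}

\begin{proposition}\label{small}
Let $\delta>0$. There is no sequence of tame solutions with $\tau\to\infty$, $\mu\to0$ and $\mu\ell\ge4\pi(1+\delta)$.
\end{proposition}

\Proof
Suppose that there is one. Along it, $\e+\ell^{-3}=o(\mu^2)$. Put
$$\G=\G_1,\qquad\xi=\nabla\log G+\tfrac12y,\qquad X=\aav{U|\xi|^2},\qquad m=\aav{UZ}\le\mu.$$
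The quantity $X$ measures the distance of $G$ from a Gaussian. We will prove that $X=o(\mu^2)$. This precision is needed to control $G$ on discs of radius $e^{-C/\mu}$.

\smallskip\noindent{\em Step 1. The dissipation left by the Gaussian.}
We have $t\partial_tU=\nabla\cdot(U\xi)$. Applying \eqref{rules} to $\int|y|^2U$ gives $\aav{U\,y\cdot\xi}=0$. Hence $\bar a=X+\frac14\aav{|y|^2U}$, and \eqref{budget} becomes
$$X+\bar b\le\aav{U(1-\tfrac14|y|^2+\tfrac12y\cdot\xi)}.$$
The function $G(1-\frac14|y|^2+\frac12y\cdot\xi)=\frac12\nabla\cdot(yG)$ has integral zero. So $U$ can be replaced by $U-G=UZ$ on the right hand side. Using $\frac12Z|y||\xi|\le\frac12|\xi|^2+\frac18Z^2|y|^2$, we get
\begin{equation}\label{key}
\tfrac12X+\bar b\le\aav{UZ(1-\tfrac14|y|^2+\tfrac18Z|y|^2)}\le m .
\end{equation}

Write $\sqrt G=c(t)\sqrt\G+h$, with $h$ orthogonal to $\sqrt\G$ in $L^2$. We have
$$\int U|\xi|^2\ge\int G|\xi|^2=4\int|\nabla h+\tfrac14yh|^2.$$
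By the spectral gap of the harmonic oscillator, $\av{\|h\|_{H^1}^2}\le CX$. Also $\mu-c^2=\|h\|_2^2+\int UZ$, so $\av{\mu-c^2}\le Cm$. We expand
$$G-\mu\G=(c^2-\mu)\G+2c\sqrt\G\,h+h^2$$
and use $\|h\|_4^4\le C\mu\|\nabla h\|_2^2$. This gives
\begin{equation}\label{close}
\aav{(G-\mu\G)^2}\le C\mu m,\qquad\aav{|U-\mu\G|}\le C(\mu m)^{\frac12}.
\end{equation}
Let $\Gamma_0=\int_0^1\G_t\dd t$. This function belongs to $L^1\cap L^2$, has a logarithmic singularity at the origin, and satisfies
$$\tfrac12y\cdot\nabla\Gamma_0=-\G,\qquad\Delta\Gamma_0=\G-\delta_0 .$$
The function $\Gamma-\mu\Gamma_0$ is the time integral of $g-\mu\G_t$. In the variables $(x,t)$, the function $V-\mu\Gamma_0$ solves the heat equation with diffusivity $\e$ and source $\rho-\mu\G_t+\e\mu(\G_t-\delta_0)$. Thus \eqref{close} and \eqref{rules} yield
\begin{equation}\label{close2}
\aav{(\Gamma-\mu\Gamma_0)^2}\le C\mu m,\qquad\aav{|V-\mu\Gamma_0|}\le C(\mu m)^{\frac12}+2\e\mu .
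\end{equation}

\smallskip\noindent{\em Step 2. The mass in the spikes.}
Put $\nu=m+\mu^2$, so that $\nu\to0$. If $V>1$, then $Z>\frac12$, and one of $Z-\Gamma$, $\Gamma-\mu\Gamma_0$, $\mu\Gamma_0$ exceeds $\frac16$. Proposition~\ref{area}, \eqref{key} and \eqref{close2} imply $\av{|\{V>1\}|}=o(\nu)$. We test $U=Q-\e\Delta V$ with $\min\{1,(V-1)_+\}$ and use \eqref{qd}:
\begin{align*}
\aav{U\one_{\{V>2\}}}&\le\aav{|Q|\one_{\{V>1\}}+\e|\nabla V|^2\one_{\{1<V<2\}}}\\
&\le C(\bar b+\e\bar a)^{\frac12}\av{|\{V>1\}|}^{\frac12}=o(\nu).
\end{align*}
On the set $\{V\le2\}$ we use $UZ=G(e^V-1)$ to write
$$|UZ-\mu^2\G\Gamma_0|\le C\bigl(|G-\mu\G|V+\mu V^2+\mu|V-\mu\Gamma_0|\bigr).$$
On this set also $V^2\le4|V-\mu\Gamma_0|+\mu^2\Gamma_0^2$. By \eqref{close} and \eqref{close2}, its contribution to $\aav{|UZ-\mu^2\G\Gamma_0|}$ is $O(\nu^{9/8})$. Altogether $\aav{|UZ-\mu^2\G\Gamma_0|}=o(\nu)$. This forces $m=O(\mu^2)$, and therefore
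\begin{equation}\label{UZ}
\aav{|UZ-\mu^2\G\Gamma_0|}=o(\mu^2).
\end{equation}

\smallskip\noindent{\em Step 3. Cancellation at the order $\mu^2$.}
The integrand in \eqref{key} is nonpositive for $|y|\ge3$, so we may restrict it to any disc $|y|\le R$ with $R\ge3$. We use \eqref{UZ} and $\aav{Z^2}\le\mu$, and then let $R\to\infty$. Since $\G(1-\frac14|y|^2)=\frac12\nabla\cdot(y\G)$, we find
$$\limsup\,\mu^{-2}(\tfrac12X+\bar b)\le\int\G\Gamma_0(1-\tfrac14|y|^2)=\int\G^2 .$$
On the other hand, \eqref{weak} and \eqref{close}, with $\chi$ approximating $\G$, give $\liminf\mu^{-2}\bar b\ge\int\G^2$. Hence $X=o(\mu^2)$.

\smallskip\noindent{\em Step 4. Conclusion.}
Let $L=4\pi(1+\delta)/\mu$, so that $L\le\ell$. By \eqref{zeq},
\begin{equation}\label{obst}
1\ge z(0,t)\ge\int_0^1\!\!\int G(y,\theta t)\,\G_{r(\theta)}(y)\dd y\,\frac{{\rm d}\theta}\theta,\qquad r(\theta)=\frac{\e(1-\theta)}\theta.
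\end{equation}
We keep only those $\theta$ for which $e^{-L}\le r(\theta)\le\mu$. Since $e^{-L}\ge\e$, they form an interval of logarithmic length at least $L-\log(2/\mu)$. For such $r$ we have $\|\G_r\|_{H^{-1}}^2\le CL$, and $\int\sqrt\G\,\G_r\to(4\pi)^{-1/2}$ uniformly. Thus, for any fixed $\gamma\in(0,1)$ and far enough in the sequence,
$$\int G\,\G_r\ge\Bigl(\int\sqrt G\,\G_r\Bigr)^2\ge(1-\gamma)\frac{c^2}{4\pi}-C_\gamma L\|h\|_{H^1}^2 .$$
The average of the right hand side is $(1-\gamma)\mu/4\pi-o(\mu)$, because $LX=o(\mu)$. Averaging \eqref{obst}, we get $1\ge(1-\gamma)(1+\delta)-o(1)$. For small $\gamma$ this is a contradiction.
\qed

\subsection{Masses of order $\tau$}

When $\mu$ is not small, $g$ need not be close to a Gaussian. We pass instead to the system with $\e=0$. For that system, the monotonicity of $v$ in time yields a bound that does not depend on the length of the time interval.

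\begin{lemma}\label{zero}
Let $\rho,g,v\ge0$ be locally integrable on $\R^2\times(1,T)$, with
$$\rho=v_t=ge^v\in L^2,\qquad\int\rho(t)\le\mu,\qquad\Theta(x)\equiv\int_1^Te^v\frac{|\nabla g|^2}g\dd t\in L^1(\R^2).$$
If $\rho_t=\nabla\cdot(e^v\nabla g)$ in the sense of distributions, then $\int_1^T\!\int\rho g\le\mu$.
\end{lemma}

\Proof
Put $W(t)=\int_t^Tg=e^{-v(t)}-e^{-v(T)}$. Since $v$ is nondecreasing in $t$,
\begin{equation}\label{W}
0\le W\le e^{-v}\le1,\qquad|\nabla W|^2\le\Bigl(\int_t^T|\nabla g|\Bigr)^2\le\Theta\,e^{-v}W\le\Theta .
\end{equation}
For $\kappa>0$, we claim that the equation can be tested with $(W-\kappa)_+$, with the result
\begin{equation}\label{test}
\iint_{\{W>\kappa\}}\bigl(\rho g+e^v\nabla g\cdot\nabla W\bigr)\le\mu .
\end{equation}
Admit this for a moment. For fixed $x$, the set $\{W>\kappa\}$ is empty or is an interval $(1,t_\kappa)$. We have $\nabla g\cdot\nabla W=-\frac12\partial_t|\nabla W|^2$. Integrating by parts and using $v_t\ge0$ and \eqref{W}, we get
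$$\int_1^{t_\kappa}e^v\nabla g\cdot\nabla W\dd t\ge-\tfrac12\bigl(e^v|\nabla W|^2\bigr)(t_\kappa)\ge-\tfrac12\kappa\,\Theta(x).$$
The lemma follows on letting $\kappa\to0$.

The weight $e^v$ is unbounded, so mollification does not suffice to prove \eqref{test}. We construct approximations whose gradients vanish where $v$ is large, choosing circles as in the Courant--Lebesgue lemma. Let $r>0$, enumerate the points $x_j$ of $r{\mathbb Z}^2$, and put
$$\omega=\sup_x\Bigl(\int_{B(x,10r)}\Theta\Bigr)^{\frac12}.$$
Then $\omega\to0$ as $r\to0$. With a suitable absolute constant $C$, the set $\Sigma_j$ of radii $s\in(r,2r)$ such that $\int_{\partial B(x_j,s)}\sqrt\Theta\le C\omega$ has measure at least $r/2$. Define
$$\chi_j(x)=\frac{|\Sigma_j\cap(|x-x_j|,\infty)|}{|\Sigma_j|},\qquad
\vartheta_j=\chi_j\prod_{i<j}(1-\chi_i),\qquad W^r=\sum_j\vartheta_jW_j,$$
where $W_j(t)$ is the mean of $W(t)$ over $B(x_j,2r)$. The functions $\vartheta_j$ form a Lipschitz partition of unity, with $|\nabla\vartheta_j|\le C/r$. By \eqref{W} and the Poincar\'e inequality, $|\nabla W^r|\le C\Theta^*$, where $\Theta^*\in L^2$ is the Hardy--Littlewood maximal function of $\sqrt\Theta$.

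Almost every point where $\nabla W^r\ne0$ lies on a circle $\partial B(x_j,s)$ with $s\in\Sigma_j$. By \eqref{W}, the oscillation of $W(t)$ on such a circle is at most $C\omega$. Its mean over the circle differs by at most $C\omega$ from $W_i(t)$ whenever $|x_i-x_j|\le4r$. Hence $|W-W^r|\le C\omega$ at these points. For small $r$, the gradient of $\varphi^r=(W^r-\kappa)_+$ therefore vanishes a.e.\ outside $\{W\ge\kappa/2\}$. On that set $e^v\le2/\kappa$.

The function $\varphi^r$ is Lipschitz, has bounded support, vanishes near $t=T$, and takes values in $[0,1]$. Since $e^v\nabla g\in L^1$, it is an admissible test function. Using a cut-off at $t=1$, we get
$$\iint\bigl(-\rho\,\varphi^r_t+e^v\nabla g\cdot\nabla\varphi^r\bigr)\le\mu .$$
As $r\to0$, the nonnegative functions $-\varphi^r_t$ tend to $g$ a.e.\ on $\{W>\kappa\}$, so the Fatou lemma applies to the first term. The gradients $\nabla\varphi^r$ tend to $\nabla(W-\kappa)_+$ in distributions and are dominated by $C\Theta^*$. Moreover,
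$$\iint_{\{W\ge\kappa/2\}}e^v|\nabla g|\,\Theta^*\le\frac2\kappa\int\sqrt\Theta\,\Theta^*<\infty .$$
So the second term converges, and \eqref{test} is proved.
\qed

\begin{proposition}\label{large}
There is no sequence of tame solutions with $\tau_n\to\infty$ and $\mu_n\to\mu>0$.
\end{proposition}

\Proof
Suppose that there is one, and fix $T>2$. We rescale the $n$-th solution by \eqref{scal}. By \eqref{rules}, \eqref{budget}, \eqref{mub}, Proposition~\ref{area} and the Chebyshev inequality, we can choose $\lambda=\lambda_n$ and $\eta_n\to0$ so that
\begin{gather}
\int_1^T\Bigl(a_n+b_n+t^{-2}\!\int|x|^2\rho_n\Bigr)\dd t\le C\log T,\qquad\int_0^T(a_n+b_n)^{\frac12}\dd t\le C_T,\label{sel1}\\
|\{z_n(T)>\Gamma_n(T)+3\eta_n\}|+\|v_n(0)\|_1+\|v_n(0)\|_2\to0,\label{sel2}
\end{gather}
with $C$ independent of $T$.

Let $f_n=\e_ne^{-v_n}|\nabla v_n|^2$. By \eqref{zeq},
$$\int_0^Tf_n\dd t=(z_n-\Gamma_n)(T)-z_n(0)-\e_n\Delta\int_0^Tz_n\dd t .$$
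So $f_n$ is bounded in $L^1(\R^2\times(0,T))$. Testing with nonnegative functions of $x$ and using \eqref{sel2}, we see that $f_n\to0$ in $L^1$ on bounded sets. Next, $\int_0^T\|\nabla g_n\|_1\dd t\le C_T$. Hence $\Gamma_n$ is bounded in $W^{1,1}(\R^2\times(0,T))$, and $\|(Sg_n-\Gamma_n)(t)\|_1\le C_T\sqrt{\e_n}$. The Duhamel formula for \eqref{zeq} now gives $z_n-\Gamma_n\to0$ in $L^1_{\rm loc}$. Along a subsequence, $z_n$ converges almost everywhere.

By \eqref{sel1} and \eqref{sel2}, $v_n$ and $\partial_tv_n$ are bounded in $L^2(\R^2\times(1,T))$. So is $g_n$, because $\|g_n\|_2^2\le C\mu_na_n$ by the Ladyzhenskaya inequality. Consequently $\nabla g_n$ is bounded in $L^{4/3}$. Thus, on $\R^2\times(1,T)$, we may assume that
$$v_n\to v\ \hbox{ a.e.\ and in }L^1_{\rm loc},\qquad g_n\rightharpoonup g\ \hbox{ in }L^2,\qquad\nabla g_n\rightharpoonup\nabla g\ \hbox{ in }L^{\frac43}.$$
The densities $\rho_n=\partial_tv_n-\e_n\Delta v_n$ tend to $\rho=v_t\in L^2$ in distributions. Since $z_n-\Gamma_n\to0$, we have $\partial_t(1-e^{-v})=g$, that is, $\rho=ge^v$.

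To identify the flux, let $\beta_K(v)=\min\{1,(K-v)_+\}$. Then
$$\beta_K(v_n)\rho_n\rightharpoonup\beta_K(v)\rho,\qquad\beta_K(v_n)e^{v_n}\nabla g_n\rightharpoonup\beta_K(v)e^v\nabla g.$$
The function $(\rho,j)\mapsto|j|^2/\rho$ is convex, so $\iint e^v|\nabla g|^2/g\le C\log T$. For a test function $\chi\ge0$, the Cauchy--Schwarz inequality gives
$$\limsup_n\iint\chi(1-\beta_K(v_n))e^{v_n}|\nabla g_n|\le C_{T,\chi}\Bigl(\iint\chi(1-\beta_K(v))\rho\Bigr)^{\frac12},$$
which tends to $0$ as $K\to\infty$. Therefore $\rho_t=\nabla\cdot(e^v\nabla g)$, and Lemma~\ref{zero} yields
\begin{equation}\label{g2}
\int_1^T\!\!\int g^2\le\mu .
\end{equation}

On the other hand, \eqref{sel1} implies that $\int\rho(t)=\mu$ for a.e.\ $t$. It also implies that
$$t\int\rho^2+t^{-1}\int|x|^2\rho\le C$$
on a set of times of logarithmic measure at least $\frac12\log T$. Since $\int v(t)\le\mu t$, at these times the mass of $\rho$ in $\{|x|>R\sqrt t\}\cup\{v>K\}$ is at most $CR^{-2}+CK^{-1/2}$. Choose $R$ and $K$, depending only on $\mu$, so that this is less than $\mu/2$. Then $\int_{|x|\le R\sqrt t}\,g\ge e^{-K}\mu/2$, and so $\int g^2\ge c(\mu)/t$. For large $T$ this contradicts \eqref{g2}.
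\qed

Theorem~\ref{thT} follows from \eqref{mub} and Propositions~\ref{small} and~\ref{large}.

\section{Blow up of positive solutions of the parabolic-parabolic system}

We can now prove the counterpart of Theorem~\ref{thG}.

\begin{theorem}\label{thB}
For each $\delta>0$ there exists $\tau_\delta$ with the following property. Let $\tau\ge\tau_\delta$ and $M\ge(1+\delta)4\pi\tau/\log\tau$. Then, for all initial data $u_0\ge0$ of mass $M$ and all $v_0\ge0$, the solution of (PP) blows up. More precisely, either $T^*<\infty$, or there exist $\beta>0$ and $t_j\to\infty$ such that
$$\|u(t_j)\|_\infty\ge\exp(t_j^\beta).$$
If $u_0$ and $v_0$ are radial, then $T^*<\infty$.
\end{theorem}

\Proof
Otherwise the solution would be tame by Proposition~\ref{ptame}, in contradiction with Theorem~\ref{thT}.
\qed

Let $M_c(\tau)$ be the supremum of the numbers $M$ such that all solutions with $v_0=0$ and mass at most $M$ are global. As in \cite{BCD}, let $M^*(\tau)$ be the supremum of the masses of positive self-similar solutions whose profiles are of class $C^2$ and vanish at infinity.

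\begin{corollary}
We have
$$\lim_{\tau\to\infty}\frac{\log\tau}\tau\,M_c(\tau)=\lim_{\tau\to\infty}\frac{\log\tau}\tau\,M^*(\tau)=4\pi .$$
\end{corollary}

\Proof
Both lower bounds follow from Theorem~\ref{thG}. The upper bound for $M_c$ follows from the radial case of Theorem~\ref{thB}. Both profiles of a positive self-similar solution have Gaussian decay, see \cite{NSY} and \cite[Section 1]{BCD}. By elliptic estimates they belong to ${\mathcal S}(\R^2)$. They are thus admissible initial data for a bounded global solution, and Theorem~\ref{thB} gives the upper bound for $M^*$.
\qed

\noindent{\bf Remark.} Radial symmetry was used only to remove the term $\log(2+\|\nabla v\|_2)$ from Lemma~\ref{ed}. A proof of \eqref{tame} for all global solutions would give $T^*<\infty$ in Theorem~\ref{thB} without symmetry. Our results also leave open whether $M_c(\tau)=M^*(\tau)$ for a fixed $\tau$.

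\end{document}
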